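# A short proof of the reduction principle for critical values of random spherical harmonics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cammarota and Marinucci proved that the number of critical points of a random spherical harmonic with values in a given interval fluctuates, to leading order, like a multiple of the squared $L^2$ norm. Their proof rests on a long earlier computation of the variance. We give a short proof from textbook tools which does not use the variance and obtains it as a corollary. The idea is to replace the Kac–Rice weight by the quadratic polynomial with the same Gaussian moments up to order two.

## 1. Introduction

Let $\ell\ge2$, $\lambda=\ell(\ell+1)$ and $n=2\ell+1$. Let $Y_1,\dots,Y_n$ be a real orthonormal basis of the space $V$ of spherical harmonics of degree $\ell$ on $\mathbb S^2$. Put

$$f=\sqrt{4\pi/n}\,\sum_{i=1}^n a_iY_i,$$

where $a$ is a standard Gaussian vector in $\mathbb R^n$. Then $\mathbb E f(x)f(y)=P_\ell(\langle x,y\rangle)$, where $P_\ell$ is the Legendre polynomial. In the complex notation of [CM], $|a|^2=\sum_m|a_{\ell m}|^2$.

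For a Borel set $I\subseteq\mathbb R$ let

$$N=\#\{x\in\mathbb S^2:\nabla f(x)=0,\ f(x)\in I\},$$

and let $N[2]$ be the projection of $N$ on the second Wiener chaos. Write $H_2(t)=t^2-1$ and

$$p(t)=\frac{e^{-t^2/2}}{\sqrt{8\pi}}\Big[t^4-4t^2+1+(6t^2-2)e^{-t^2}\Big].$$

Unless stated otherwise, $C$ and all implied constants are absolute. In particular they do not depend on $\ell$ or $I$.

**Theorem.** *We have*

$$N-\mathbb EN=\frac{\lambda}{4\pi}\Big(\int_Ip\Big)\int_{\mathbb S^2}H_2(f(x))\,dx+R=\frac\lambda n\Big(\int_Ip\Big)(|a|^2-n)+R,$$

*where $\mathbb ER^2=O(\ell^{5/2})$. The main term differs from $N[2]$ by a variable of mean square $O(1/\ell)$, and*

$$\operatorname{Var}N[2]=\ell^3\Big(\int_Ip\Big)^2+O(\ell^2).$$

This contains Theorem 1 of Cammarota and Marinucci [CM], which has errors $o(\ell^3)$ uniformly over intervals $I$.

**Two misprints in the arXiv statement of [CM].** First, that statement is written with the function $p_3^c=-p$. The function reached in its proof, $\frac14p_2^c-\frac54p_0^c$, is our $p$, and this is the correct sign. Indeed, for $I=[u,\infty)$ with $u>0$, the count cannot decrease when $f$ is scaled up, whereas $\int_Ip_3^c<0$. Second, its first line has an extra factor in front of $N[2]$, which is absent from the restatement in [CT].

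### Previous work

The proof in [CM] has three parts.

1. It shows that a regularised Kac–Rice integral converges in $L^2$, in order to expand $N$ in Wiener chaos.
2. It evaluates $N[2]$ coefficient by coefficient, using integrals of associated Legendre functions from [CM2].
3. It observes that $\operatorname{Var}N[2]$ matches the formula $\operatorname{Var}N=\ell^3(\int_Ip)^2+O(\ell^{5/2})$.

The formula in part 3 is the principal result of the 73-page paper of Cammarota, Marinucci and Wigman [CMW]. It is proved there using explicit conditional covariance matrices and asymptotics for Legendre polynomials and their derivatives.

Gass, Marinucci, Peccati, Pistolato and Stecconi [GMPPS] have since explained the behaviour of the second chaos of invariant functionals by irreducibility. Such symmetry arguments shorten part 2, but they do not bound the remainder. I know of no earlier proof that avoids part 3.

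### What is new

The contribution is the proof, which bounds the remainder directly and uses no result of the papers above. We choose a quadratic polynomial $Q$ in the value, gradient and Hessian of $f$ which has the same Gaussian moments, up to order two, as the Kac–Rice weight. Let $T$ be its integral over the sphere.

- The one-point Kac–Rice formula gives $\mathbb E(N-T)^2=\mathbb EN^2-\mathbb ET^2$.
- In the two-point formulas for $\mathbb EN^2$ and $\mathbb ET^2$, all terms of order at most two in the correlation coincide, so they need not be computed. A crude bound handles the rest.
- By symmetry, $T$ is an affine function of $|a|^2$. Its slope is found by differentiating $\mathbb EN$ under the scaling $f\mapsto rf$.

No regularisation, conditional covariance matrix or Legendre asymptotics is needed, and no coefficient of $Q$ is evaluated.

Some ingredients are borrowed. The split into near and far pairs, with its covering argument, is as in [CMW]. Near pairs are treated by the classical divided-difference method of Belyaev and Cuzick; see [BMM, GS]. Green's identity was used to simplify a second chaos in [R]. The role of scaling is suggested by a heuristic remark in [CM].

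The proof occupies Sections 2–5. Section 6 is an optional complement which improves the remainder to the optimal order $\ell^2\log\ell$.

## 2. Preliminaries

### Three standard tools

**Kac–Rice formula** [AW, Theorem 6.4 and Proposition 6.5]. Let $U\subseteq\mathbb R^d$ be open. Let $X(u)\in\mathbb R^d$ be smooth in $u\in U$, linear in $a$, and a nondegenerate Gaussian vector for each $u$. Then, for Borel $G\ge0$,

$$\mathbb E\sum_{u:\,X(u)=0}G(u,a)=\int_U\mathbb E\big[\,|\det DX(u)|\,G(u,a)\bigm|X(u)=0\big]\operatorname{dens}_{X(u)}(0)\,du.$$

The formula is usually stated for continuous $G$. It extends to Borel $G$ because both sides define locally finite measures in $(u,a)$. On the sphere we apply it in local charts.

**Bernstein's inequality** [S, Theorem 7.3.3]. For $0<\theta<\pi$,

$$|P_\ell(\cos\theta)|\le(\ell\sin\theta)^{-1/2}.\tag{1}$$

**Derivative estimate.** Let $B(x,r)$ denote a geodesic disc. For $g\in V$ and $0\le k\le3$,

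$$|\nabla^kg(x)|\le C\ell^k\operatorname*{avg}_{B(x,1/\ell)}|g|.\tag{2}$$

This is the interior estimate for derivatives of harmonic functions [E, §2.2, Theorem 7]. It is applied to $|z|^\ell g(z/|z|)$ on the Euclidean ball of radius $1/(2\ell)$ about $x$, where $|z|^\ell\le2$.

### The jet at one point

Put $\kappa=1-2/\lambda\in[2/3,1)$ and $s=\lambda\sqrt{\kappa/8}$. Choose an orthonormal frame at $x$. Since $\Delta f=-\lambda f$, we can define $J_x=(t,v,w)\in\mathbb R\times\mathbb R^2\times\mathbb R^2$ by

$$f(x)=t,\qquad\nabla f(x)=\sqrt{\lambda/2}\;v,\qquad\nabla^2f(x)=-\frac{\lambda t}2\,\mathrm{Id}+s\begin{pmatrix}w_1&w_2\\w_2&-w_1\end{pmatrix}.\tag{3}$$

Green's identity gives $\int|\nabla f|^2=\lambda\int f^2$. Integrating Bochner's identity

$$\tfrac12\Delta|\nabla f|^2=|\nabla^2f|^2-(\lambda-1)|\nabla f|^2\tag{4}$$

gives $\int|\nabla^2f|^2=\lambda(\lambda-1)\int f^2$. As $|\nabla^2f|^2=\lambda^2t^2/2+2s^2|w|^2$, these identities say that, for every realisation of $f$,

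$$\int_{\mathbb S^2}|v|^2=\int_{\mathbb S^2}|w|^2=2\int_{\mathbb S^2}f^2.\tag{5}$$

Rotation about $x$ through an angle $\alpha$ preserves the law of $f$. It fixes $t$, turns $v$ through $\alpha$ and turns $w$ through $2\alpha$. Hence $t,v,w$ are mutually uncorrelated, and $v,w$ have scalar covariance matrices. By (5) and isotropy, $\mathbb E|v|^2=\mathbb E|w|^2=2$. Thus **$J_x$ is a standard Gaussian vector in $\mathbb R^5$**. We write $\gamma$ for its density.

## 3. Replacing the Kac–Rice weight by a polynomial

By (3), $\det\nabla^2f=\frac{\lambda^2}4\big(t^2-\frac\kappa2|w|^2\big)$, and the density of $\nabla f(x)$ at $0$ is $2/\lambda$ times that of $v$. Define a measure on $\mathbb R^5$ by

$$\mu(dt\,dv\,dw)=\frac\lambda2\,\Big|t^2-\frac\kappa2|w|^2\Big|\,\mathbf 1_I(t)\,dt\,\delta_0(dv)\,dw.$$

For every polynomial $G=G(a)$, the Kac–Rice formula reads

$$\mathbb E[NG]=\int_{\mathbb S^2}\int_{\mathbb R^5}\mathbb E[G\mid J_x=j]\,\gamma(j)\,\mu(dj)\,dx.\tag{6}$$

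Take $G=1$. The variable $\mathcal E=|w|^2/2$ is exponential with mean $1$, so

$$\mathbb EN=\lambda\int_I\rho_\kappa,\qquad\rho_\kappa(t)=\phi(t)\,\mathbb E|t^2-\kappa\mathcal E|=\phi(t)\big(t^2-\kappa+2\kappa e^{-t^2/\kappa}\big),\tag{7}$$

where $\phi$ is the standard normal density.

Fix $q\in\{2,3\}$. Only $q=2$ is needed for the Theorem. Let $Q$ be the unique polynomial on $\mathbb R^5$ of degree at most $q$ such that

$$\int h\,\gamma\,Q\,dj=\int h\,\gamma\,d\mu\qquad\text{for all polynomials $h$ of degree at most }q.\tag{8}$$

Explicitly, $Q=\sum_i\big(\int h_i\gamma\,d\mu\big)h_i$, where $(h_i)$ is a fixed $\gamma$-orthonormal basis of these polynomials. Hence the coefficients of $Q$ are $O(\lambda)$.

Both $\mu$ and $\gamma$ are invariant under orthogonal maps of $v$ and of $w$ separately. By uniqueness so is $Q$, which is therefore a polynomial in $t$, $|v|^2$ and $|w|^2$. In particular $Q(J_x)$ does not depend on the frame. Set

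$$T_q=\int_{\mathbb S^2}Q(J_x)\,dx.$$

This is a polynomial in $a$ of degree at most $q$.

Let $G$ be any such polynomial. The vector $a$ is a linear function of $J_x$ plus an independent Gaussian vector, so $\mathbb E[G\mid J_x=j]$ is a polynomial in $j$ of degree at most $q$. By (8) we may replace $\mu(dj)$ by $Q(j)\,dj$ in (6). This gives

$$\mathbb E[NG]=\mathbb E[T_qG]\qquad(\deg G\le q).\tag{9}$$

Taking $G=T_q$, we obtain

$$\mathbb E(N-T_q)^2=\mathbb EN^2-\mathbb ET_q^2.\tag{10}$$

The next section bounds the right side, and in particular shows that it is finite.

## 4. The remainder

**Proposition.** *We have $\mathbb E(N-T_2)^2=O(\ell^{5/2})$ and $\mathbb E(N-T_3)^2=O(\ell^2\log\ell)$.*

We need one lemma for far pairs of points and one for near pairs. For a $5\times5$ matrix $\Gamma$ with operator norm $\|\Gamma\|\le\frac12$, let $\gamma_\Gamma(j,j')$ be the centred Gaussian density on $\mathbb R^5\times\mathbb R^5$ with covariance $\left(\begin{smallmatrix}\mathrm{Id}&\Gamma\\\Gamma^\top&\mathrm{Id}\end{smallmatrix}\right)$.

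**Lemma 1.** *If $\|\Gamma\|\le\frac12$, then*

$$\iint\gamma_\Gamma(j,j')\,\mu(dj)\,\mu(dj')-\iint\gamma_\Gamma(j,j')\,Q(j)Q(j')\,dj\,dj'=O\big(\lambda^2\|\Gamma\|^{q+1}\big).$$

*Proof.* For $0\le\tau\le1$, the Fourier transform of $\gamma_{\tau\Gamma}$ is $\exp(-\frac12|\xi|^2-\frac12|\eta|^2-\tau\xi^\top\Gamma\eta)$. This gives Plackett's identity [P]:

$$\partial_\tau\gamma_{\tau\Gamma}=\mathcal D\gamma_{\tau\Gamma},\qquad\mathcal D=\sum_{b,c}\Gamma_{bc}\,\partial_{j_b}\partial_{j'_c}.$$

The covariance of $\gamma_{\tau\Gamma}$ has eigenvalues in $[\frac12,\frac32]$. So its derivatives of order $2q+2$ in $(j,j')$ are bounded by a fixed polynomial times $e^{-(|j|^2+|j'|^2)/3}$. Taylor's formula in $\tau$ yields

$$\gamma_\Gamma(j,j')=\sum_{k=0}^q\frac1{k!}\,\mathcal D^k\big[\gamma(j)\gamma(j')\big]+O\Big(\|\Gamma\|^{q+1}e^{-(|j|^2+|j'|^2)/4}\Big).$$

The sum is a linear combination of products $h(j)\gamma(j)\,\tilde h(j')\gamma(j')$, with $h,\tilde h$ polynomials of degree at most $q$. By (8), it contributes equally to the two integrals. The error term gives the stated bound, since $e^{-|j|^2/4}$ has integral $O(\lambda)$ against both $\mu$ and $|Q(j)|\,dj$. ∎

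**Lemma 2.** *There is an absolute $\delta\in(0,1)$ such that the number $Z$ of critical points of $f$ in any disc $B(o,\delta/\ell)$ satisfies $\mathbb EZ^2\le C$.*

*Proof.* Let $F(z)=f(\exp_o(z/\ell))$ and

$$M=\sup_{|z|\le1}\big(\|D^2F(z)\|+\|D^3F(z)\|\big).$$

By (2), $M\le C\operatorname{avg}_{B(o,2/\ell)}|f|$. Hence $\mathbb EM^4\le C$ by Jensen's inequality.

For distinct $z,z'$ in the disc of radius $\delta$, write $z'-z=re$ with $r>0$ and $|e|=1$. Consider

$$W=\Big(\nabla F(z),\ \frac{\nabla F(z')-\nabla F(z)}r\Big),\qquad W_0=\big(\nabla F(0),\ D^2F(0)e\big).$$

The second entry of $W$ is the average of $D^2F\,e$ over the segment $[z,z']$. Therefore $|W-W_0|\le2\delta M$.

Use (3) in a frame whose first vector is $e$. It shows that the four coordinates of $W_0$ are independent, and that each has variance at least $1/8$, because $s^2=\lambda(\lambda-2)/8\ge\ell^4/8$. So, for a small absolute $\delta$, every unit linear functional of $W$ has standard deviation at least $1/4$. Thus $W$ is nondegenerate, and

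$$\operatorname{dens}_{(\nabla F(z),\nabla F(z'))}(0)=r^{-2}\operatorname{dens}_W(0)\le Cr^{-2}.$$

If $W=0$, then $D^2F\,e$ has average zero on the segment, so it has norm at most $rM$ at both endpoints. Consequently

$$|\det D^2F(z)\,\det D^2F(z')|\le r^2M^4.$$

Conditioning on $W=0$ replaces $a$ by its orthogonal projection $a_0$ on the subspace $\{W=0\}$. Since $a_0=\mathbb E[a\mid a_0]$ and $M^4$ is a convex function of $a$, Jensen's inequality gives $\mathbb E[M^4\mid W=0]\le\mathbb EM^4\le C$.

The Kac–Rice integrand for the field $(z,z')\mapsto(\nabla F(z),\nabla F(z'))$ on $\{z\ne z'\}$ is therefore at most $Cr^{-2}\cdot r^2=C$. Hence $\mathbb EZ(Z-1)\le C$. Finally, $\mathbb EZ\le C$ by isotropy and (7) with $I=\mathbb R$. ∎

*Proof of the Proposition.* Let $\theta$ be the distance between $x$ and $y$, and put $\Gamma(x,y)=\mathbb E[J_xJ_y^\top]$. The kernel $P_\ell(\langle x,y\rangle)$ belongs to $V$ in each variable. Applying (2) in each variable, and then (1), we get

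$$\|\Gamma(x,y)\|\le C\sup_{|\theta'-\theta|\le2/\ell}|P_\ell(\cos\theta')|\le C(\ell\sin\theta)^{-1/2}\qquad\text{if }\ell\sin\theta\ge4.$$

Fix an absolute $K\ge4$ such that this bound is at most $\frac12$ when $\ell\sin\theta>K$. Call such pairs $(x,y)$ *far*, and all other pairs *near*. In a near pair, $y$ is within $\pi K/(2\ell)$ of $x$ or of $-x$.

Now $N^2$ counts ordered pairs of critical points with values in $I$, while

$$\mathbb ET_q^2=\iint\mathbb E[Q(J_x)Q(J_y)]\,dx\,dy.$$

We split both quantities into near and far parts.

*Near pairs.* They have measure $O(\ell^{-2})$, and $\mathbb EQ(J_x)^2=O(\lambda^2)$. So they contribute $O(\ell^2)$ to $\mathbb ET_q^2$.

Cover the sphere by the $O(\ell^2)$ discs $B_i$ of radius $\delta/\ell$ centred at a maximal $\delta/\ell$-separated set. Let $Z_i$ count the critical points in $B_i$. Write $i\sim k$ if $B_i\times B_k$ contains a near pair. For each $i$ there are $O(1)$ such $k$. By Cauchy–Schwarz and Lemma 2, near pairs contribute at most

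$$\sum_{i\sim k}\mathbb EZ_iZ_k=O(\ell^2)$$

to $\mathbb EN^2$. This includes the pairs with $y=\pm x$.

*Far pairs.* Here $(J_x,J_y)$ has the nondegenerate density $\gamma_{\Gamma(x,y)}$. Apply the Kac–Rice formula to $(x,y)\mapsto(\nabla f(x),\nabla f(y))$, with weight $\mathbf 1_I(f(x))\mathbf 1_I(f(y))$. The resulting integrand for $\mathbb EN^2$ is the first integral in Lemma 1, with $\Gamma=\Gamma(x,y)$. The integrand for $\mathbb ET_q^2$ is the second.

By (10) and Lemma 1,

$$\mathbb E(N-T_q)^2\le C\ell^2+C\ell^4\int_{\{\theta\in(0,\pi):\ \ell\sin\theta>K\}}(\ell\sin\theta)^{-(q+1)/2}\sin\theta\,d\theta.$$

The integral is $O(\ell^{-3/2})$ for $q=2$ and $O(\ell^{-2}\log\ell)$ for $q=3$. ∎

## 5. The main term

Take $q=2$. Then $Q$ is a linear combination of $1,t,t^2,|v|^2,|w|^2$. We have $\int f=0$ and $\int f^2=4\pi|a|^2/n$, so (5) shows that $T_2$ is an affine function of $|a|^2$. By (9), $T_2$ is the orthogonal projection of $N$ on the polynomials of degree at most two. Hence, for some number $c$,

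$$T_2=\mathbb EN+N[2],\qquad N[2]=c\,(|a|^2-n).$$

Since $\operatorname{Var}|a|^2=2n$, we have $2nc=\mathbb E[N(|a|^2-n)]$.

To find $c$, write $N=N(a)$ and let $r>0$. Multiplying $f$ by $r$ does not move its critical points, so $N(ra)$ counts the critical points of $f$ with values in $I/r$. By (7),

$$\int_{\mathbb R^n}N(a)\,\frac{e^{-|a|^2/(2r^2)}}{(2\pi r^2)^{n/2}}\,da=\mathbb EN(ra)=\lambda\int_I\frac1r\,\rho_\kappa\Big(\frac tr\Big)\,dt.$$

Differentiate at $r=1$, which is allowed on the left because $N\in L^2$. We obtain

$$\mathbb E[N(|a|^2-n)]=-\lambda\int_I\big(t\rho_\kappa(t)\big)'\,dt.$$

This gives the exact formula

$$N[2]=\frac\lambda n\Big(\int_Ip_\kappa\Big)(|a|^2-n),\tag{11}$$

where

$$p_\kappa(t)=-\tfrac12\big(t\rho_\kappa(t)\big)'=\tfrac12\phi(t)\Big[(t^2-1)\big(t^2-\kappa+2\kappa e^{-t^2/\kappa}\big)-2t^2+4t^2e^{-t^2/\kappa}\Big].$$

At $\kappa=1$ this function is $p$. Also $|\partial_\kappa p_\kappa(t)|\le C(1+t^4)\phi(t)$ for $\kappa\in[2/3,1]$, so

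$$\int_{\mathbb R}|p_\kappa-p|\le C(1-\kappa)=O(\ell^{-2}).$$

The variable $\frac\lambda n(|a|^2-n)=\frac\lambda{4\pi}\int H_2(f)$ has variance $2\lambda^2/n=\ell^3+O(\ell^2)$. Therefore replacing $p_\kappa$ by $p$ in (11) changes $N[2]$ by a variable of mean square $O(1/\ell)$, and

$$\operatorname{Var}N[2]=\ell^3\Big(\int_Ip\Big)^2+O(\ell^2).$$

Finally, $N-\mathbb EN-N[2]=N-T_2$ has mean square $O(\ell^{5/2})$ by the Proposition. **This proves the Theorem.** ∎

By orthogonality we also recover the formula $\operatorname{Var}N=\ell^3(\int_Ip)^2+O(\ell^{5/2})$ of [CMW].

## 6. Complement: the optimal remainder

**Corollary.** *Uniformly over Borel sets $I$,*

$$\mathbb ER^2=O(\ell^2\log\ell),\qquad\operatorname{Var}N=\ell^3\Big(\int_Ip\Big)^2+O(\ell^2\log\ell).$$

*Proof.* By the Proposition with $q=3$, it suffices to show that $\mathbb E(T_3-T_2)^2=O(\ell^2)$.

The cubic monomials in $Q$ are $t^3$, $t|v|^2$ and $t|w|^2$. Green's identity gives $\int f|\nabla f|^2=\frac\lambda2\int f^3$. Multiplying (4) by $f$ and integrating then gives $\int f|\nabla^2f|^2=2s^2\int f^3$. Equivalently,

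$$\int t|v|^2=\int f^3,\qquad\int t|w|^2=\Big(1-\frac2\kappa\Big)\int f^3.$$

So $T_3$ is a polynomial of degree at most two plus $b\int f^3$, with $b=O(\lambda)$. Since $\int f^3=\int(f^3-3f)$ lies in the third chaos, (9) gives $T_3-T_2=b\int(f^3-3f)$. Hence

$$\mathbb E(T_3-T_2)^2=6b^2\iint P_\ell(\langle x,y\rangle)^3\,dx\,dy=48\pi^2b^2\int_{-1}^1P_\ell^3.$$

The last integral vanishes for odd $\ell$. For even $\ell$, the Ferrers–Adams formula [AAR, §6.8] states that

$$\int_{-1}^1P_\ell^3=\frac2{3\ell+1}\binom{\ell}{\ell/2}^3\binom{3\ell}{3\ell/2}^{-1}.$$

This is $O(\ell^{-2})$ by Stirling's formula. ∎

The order $\ell^2\log\ell$ cannot be improved. For $I=\mathbb R$ the main term vanishes, and Cammarota and Wigman [CW] proved that $\operatorname{Var}N\sim\ell^2\log\ell/(27\pi^2)$. They also treat other intervals with $\int_Ip=0$, and Cammarota and Todino [CT] study the remainder for general intervals.

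The central limit theorem of [CM] follows with a rate. Fix $I$ with $\int_Ip\ne0$. The standardised versions of $N$ and of $\sum_i(a_i^2-1)$ differ by $O_I(\sqrt{\log\ell/\ell})$ in $L^2$ norm. By the Berry–Esseen theorem in Wasserstein distance, the standardised count is then within $O_I(\sqrt{\log\ell/\ell})$ of a standard Gaussian in that distance. This applies to every half-line $[u,\infty)$ with $u\neq0$, since $\int_u^\infty p=\frac12u\rho_1(u)$ and $\rho_1>0$.

## References

[AAR] G. E. Andrews, R. Askey, R. Roy, *Special Functions*, Cambridge University Press, 1999.

[AW] J.-M. Azaïs, M. Wschebor, *Level Sets and Extrema of Random Processes and Fields*, Wiley, 2009.

[BMM] D. Beliaev, M. McAuley, S. Muirhead, *A central limit theorem for the number of excursion set components of Gaussian fields*, arXiv:2205.09085.

[CM] V. Cammarota, D. Marinucci, *A reduction principle for the critical values of random spherical harmonics*, arXiv:1806.00245.

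[CM2] V. Cammarota, D. Marinucci, *A quantitative central limit theorem for the Euler–Poincaré characteristic of random spherical eigenfunctions*, Ann. Probab. 46 (2018), 3188–3228.

[CMW] V. Cammarota, D. Marinucci, I. Wigman, *On the distribution of the critical values of random spherical harmonics*, J. Geom. Anal. 26 (2016), 3252–3324.

[CT] V. Cammarota, A. P. Todino, *On the correlation between critical points and critical values for random spherical harmonics*, Theory Probab. Math. Statist. 106 (2022), 41–62.

[CW] V. Cammarota, I. Wigman, *Fluctuations of the total number of critical points of random spherical harmonics*, arXiv:1510.00339.

[E] L. C. Evans, *Partial Differential Equations*, 2nd ed., American Mathematical Society, 2010.

[GMPPS] L. Gass, D. Marinucci, G. Peccati, F. Pistolato, M. Stecconi, *Universal cancellations in uniform random waves*, arXiv:2512.17076.

[GS] L. Gass, M. Stecconi, *The number of critical points of a Gaussian field: finiteness of moments*, arXiv:2305.17586.

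[P] R. L. Plackett, *A reduction formula for normal multivariate integrals*, Biometrika 41 (1954), 351–360.

[R] M. Rossi, *The geometry of spherical random fields*, PhD thesis, arXiv:1603.07575.

[S] G. Szegő, *Orthogonal Polynomials*, 4th ed., American Mathematical Society, 1975.
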